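# Imprecision cannot be computed away

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interval forecast $[p,q]$ says only that each bit of a sequence is 1 with conditional probability between $p$ and $q$. We show that whenever $p<q$, some sequence that is Martin-Löf random for $[p,q]$ has minimal Turing degree. No noncomputable sequence computed from it is random for any computable measure. We also construct a single Santha–Vazirani source whose output almost surely computes no Martin-Löf random sequence. Finally, for positive rational polytopes of distributions on finite alphabets, we determine exactly when randomness for one can be converted into randomness for another: arbitrary Turing reductions, even chosen after seeing the input, achieve no more than functions of finite blocks.

## 1. Introduction

De Cooman and De Bock argued that randomness is inherently imprecise. They showed that some sequence is random for $[p,q]$ but for no computable forecasting system of uniformly smaller width [5, Theorem 37]. Persiau, De Bock and de Cooman [11] showed that a *noncomputable* precise forecasting system can have exactly the same random sequences as $[p,q]$, and discussed whether imprecision is then needed at all.

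Both results concern the sequence as it is presented. They leave open whether the imprecision can be removed by processing the data, as von Neumann's trick does for a coin of unknown constant bias. We show that it cannot, and we determine exactly what processing can achieve.

### Definitions

A *credal set* on a finite alphabet $\Sigma$, with $|\Sigma|\ge2$, is the convex hull $\Gamma$ of finitely many rational probability vectors. It is *positive* if its members have no zero entries. It is *solid* if it has nonempty interior in the probability simplex. On $\{0,1\}$, credal sets are rational intervals $[p,q]$, and solid means $p<q$.

A *$\Gamma$-supermartingale* is a function $T:\Sigma^*\to[0,\infty)$ with $\sum_x a(x)T(\sigma x)\le T(\sigma)$ for all $\sigma$ and all $a\in\Gamma$. A sequence is *$\Gamma$-random* if every lower semicomputable $\Gamma$-supermartingale is bounded along it. For intervals this is the Martin-Löf randomness of [5, 11]; see [6] for its relation to Levin's uniform randomness. For $\Gamma=\{1/2\}$ it is ordinary Martin-Löf randomness.

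A sequence is *weakly Church random for $\Gamma$* if, along every infinite computable set of positions, all limit points of its empirical distributions lie in $\Gamma$.

A *forecasting system* $\varphi$ assigns a closed subinterval of $[0,1]$ to every binary string. A sequence $Y$ is *Church random for $\varphi$* if the following holds whenever a computable rule, looking at $Y{\restriction}j$, selects infinitely many positions $j$: the averages of
$$Y(j)-\max\varphi(Y{\restriction}j)\qquad\text{and}\qquad \min\varphi(Y{\restriction}j)-Y(j)$$
over the selected positions have $\limsup\le0$. It is *weakly Church random for $\varphi$* if this holds for rules that depend only on $j$.

For positive $\Gamma$, a *$\Gamma$-source* is a probability measure $\mu$ on $\Sigma^\omega$ whose next-letter distributions $\mu(\cdot\mid\sigma)$ all lie in $\Gamma$. For intervals these are the Santha–Vazirani sources [14]. A source is *rational* if $\sigma\mapsto\mu(\sigma)$ is a computable function into $\mathbb Q$. An *order* is a computable nondecreasing unbounded function $\mathbb N\to\mathbb N$, with the value 0 allowed. $K$ denotes prefix complexity.

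Let $\Lambda$ be a credal set on an alphabet $\Sigma'$. We say that $\Gamma$ *simulates* $\Lambda$ if for every $\varepsilon>0$ there are $n$ and $f:\Sigma^n\to\Sigma'$ such that, under every $\Gamma$-source, the law of $f$ is within $\varepsilon$ of $\Lambda$. This notion involves no computability.

### Results

**Theorem 1.** Let $\Gamma$ be positive and solid, $\mu_0$ a rational $\Gamma$-source, and $g$ an order. There is a $\Gamma$-random sequence $X$ with the following properties.

- (a) $X$ has minimal and hyperimmune-free Turing degree.
- (b) If $\Gamma$ does not simulate a credal set $\Lambda$, then $X$ computes no sequence that is weakly Church random for $\Lambda$.
- (c) If $\Gamma=[p,q]$, then $X$ is not weakly Church random for any computable forecasting system whose widths have supremum less than $q-p$.
- (d) $K(X{\restriction}n)\ge-\log_2\mu_0(X{\restriction}n)-g(n)-2$ for all $n$.

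By (a), everything computed from $X$ is either computable or computes $X$ back. The even and odd halves of a Martin-Löf random sequence are Turing incomparable. Also, every noncomputable sequence that is random for a computable measure computes a Martin-Löf random sequence (see [7] for both facts). Hence **$X$ computes no noncomputable sequence that is random for any computable measure.** Randomness persists when the interval is enlarged, so such an $X$ exists for every real interval $[p,q]$ with $p<q$.

The failure of extraction is not confined to exceptional sequences.

**Theorem 2.** Let $\Gamma$ be positive and solid. There is a $\Gamma$-source $\mu$ such that $\mu$-almost every $X$ computes no $\Lambda$-random sequence, for any credal set $\Lambda$ that $\Gamma$ does not simulate. In particular, almost surely $X$ computes no Martin-Löf random sequence.

**Theorem 3.** For positive credal sets $\Gamma$ and $\Lambda$, the following are equivalent.

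1. $\Gamma$ simulates $\Lambda$.
2. One total Turing functional maps every $\Gamma$-random sequence to a $\Lambda$-random sequence.
3. Every $\Gamma$-random sequence computes a sequence that is weakly Church random for $\Lambda$.
4. Under every $\Gamma$-source, the output computes a $\Lambda$-random sequence with positive probability.

For $\Lambda=\{1/2\}$, these conditions hold if and only if $\Gamma$ is not solid.

For intervals there is an explicit quantity that computation cannot reduce. Define the odds ratio $R([a,b])=\frac{b(1-a)}{a(1-b)}$.

**Corollary 4.** Let $X$ be given by Theorem 1 for $\Gamma=[p,q]$. Suppose $Y\le_T X$ is Church random for a computable forecasting system $\varphi$ whose intervals are uniformly bounded away from 0 and 1. Then $\sup_\tau R(\varphi(\tau))\ge R([p,q])$.

Moreover, for rational $\delta,\delta'\in[0,\frac12)$, every $[\frac12-\delta,\frac12+\delta]$-random sequence computes a $[\frac12-\delta',\frac12+\delta']$-random sequence if and only if $\delta'\ge\delta$.

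### Previous results and what is new

Santha and Vazirani [14] proved that no function extracts a nearly fair bit from all their sources. Beigi, Etesami and Gohari [1], and Beigi, Bogdanov, Etesami and Guo [2], characterised the larger-alphabet sources that admit extractors. These impossibility results fix the function first and then choose the source. In our problem the sequence comes first, and the algorithm may depend on it and may diverge on other inputs. Extraction for classes of measures in this setting was studied by Bienvenu and Monin [3].

The strongest related results on Turing degrees concern effective Hausdorff dimension. Miller [10] constructed a sequence of dimension $1/2$ that computes nothing of larger dimension. Greenberg and Miller [8] constructed one of dimension 1 that computes no Martin-Löf random sequence; see also [9]. A recent preprint [4] obtains, for every oracle, a sequence of minimal degree with dimension 1 relative to that oracle.

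Dimension does not give interval randomness. A sequence of dimension 1 can vanish on an infinite computable set, and is then random for no interval inside $(0,1)$. Theorem 1(d) recovers a minimal degree of dimension 1, and we do not claim that consequence as new.

To our knowledge, it was not known whether every $[p,q]$-random sequence computes a Martin-Löf random sequence when $0<p<q<1$. The new contributions are the negative answer, its minimal-degree and almost-sure forms, and the classification in Theorem 3. Theorem 1(c) also answers, for positive rational intervals, the question on weak Church randomness posed at the end of [11].

The proof of Theorem 1 uses forcing with $\Pi^0_1$ classes, as introduced by Jockusch and Soare, and Spector's alternative that a functional be constant or injective (see [7]). As in [10], the classes must be large in a suitable sense. The main new ingredients are that notion of largeness and Lemma 5, which shows that a successful adversary needs only a bounded change of measure.

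## 2. Preliminaries

In Sections 2–6, $\Gamma$ is positive and solid, and $\mathcal S$ is the weakly compact set of $\Gamma$-sources. Any assignment of members of $\Gamma$ to strings defines a source. A source *follows* $\mu$ at $\sigma$ if it has the same next-letter distribution there. Write $\mu^\sigma(\tau)=\mu(\sigma\tau)/\mu(\sigma)$.

A function on $\Sigma^\omega$ is *finitary* if it depends on finitely many letters. For real finitary $f$, put $\overline Ef=\max_{\nu\in\mathcal S}E_\nu f$. This is computed by backward induction: if $f(xZ)=f_x(Z)$, then
$$\overline Ef=\max_{a\in\Gamma}\sum_xa(x)\overline Ef_x.\tag{1}$$

Let $c>0$ be the least entry of any member of $\Gamma$, and fix an interior point $a_*$ of $\Gamma$. Write $\operatorname{osc}u=\max u-\min u$. There is $w\in(0,1]$ such that
$$\max_{a\in\Gamma}E_au\ge E_{a_*}u+w\operatorname{osc}u\qquad(u\in\mathbb R^\Sigma).\tag{2}$$
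To see this, move mass $w$ in $a_*$ from a minimiser of $u$ to a maximiser.

**$\Gamma$ does not simulate $\{1/2\}$.** We use the reweighting argument of [12]. Take the i.i.d. measure with marginal $a_*$, multiply it by $R_0>1$ on the event $f=1$, and normalise. Each next-letter probability changes by a factor at most $R_0$. So for a fixed $R_0$ close enough to 1 the result is a source, whatever $f$ is. The odds of $f=1$ have been multiplied by $R_0$, so the two laws cannot both be arbitrarily close to fair.

**Constraints.** For each credal set $\Lambda$, fix rational-valued functions $\ell_1,\dots,\ell_d:\Sigma'\to[-1,1]$ with
$$\Lambda=\{b:E_b\ell_i\le0\text{ for all }i\}.$$
For $\{1/2\}$ take $\pm(z-\frac12)$.

Let $0<\eta<1$. If the numbers $x_j\in[-1,1]$, $j\in F$, have average greater than $\eta$, then
$$\prod_{j\in F}(1+\eta x_j/2)\ge e^{\eta^2|F|/4},\tag{3}$$
because $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$. Products of the factors $1+\eta\ell_i(Y(j))/2$ along a set of positions are $\Lambda$-supermartingales. So every $\Lambda$-random sequence is weakly Church random for $\Lambda$.

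**Balls.** For $\mu\in\mathcal S$ and nondecreasing unbounded $h:\mathbb N\to\mathbb N$, let
$$N(\mu,h)=\{\nu\in\mathcal S:\ \nu(\sigma)\le2^{h(|\sigma|)}\mu(\sigma)\text{ for all }\sigma\}.$$
This set is compact and contains $\mu$. We call it a *ball* if $\mu$ is rational and $h$ is an order. We write $h/k$ for $\lfloor h/k\rfloor$. We write $h^{[m]}$ for the function that is 0 on $[0,m]$ and equals $h$ above $m$.

- **(B1)** If $\mu'\in N(\mu,h)$, then $N(\mu',h')\subseteq N(\mu,h+h')$. Every member of $N(\mu,h^{[m]})$ agrees with $\mu$ on strings of length at most $m$.
- **(B2)** Let $\mathcal C$ be a computably enumerable (c.e.) family of clopen sets, and let $t$ be rational. Suppose that $\nu(C)>t$ for some $C\in\mathcal C$ and some $\nu$ in a ball $N(\mu,h)$. Then such a pair with $\nu$ rational can be found effectively.

(B1) is immediate. For (B2), let $C$ be determined by the first $n$ letters. The vectors $(\nu(\sigma))_{|\sigma|\le n}$ arising from the ball are the solutions of finitely many rational linear inequalities. Indeed, any solution of the constraints up to level $n$ extends to a member of the ball by following $\mu$ afterwards. Rational solutions are dense and can be recognised, so exhaustive search succeeds.

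## 3. A bounded change of measure suffices

**Lemma 5.** Suppose $\Gamma$ does not simulate $\Lambda$. There are $\varepsilon>0$ and $M\ge1$ with the following property. For every $\mu\in\mathcal S$ and every finitary $f:\Sigma^\omega\to\Sigma'$, there are $i\le d$ and $\nu\in\mathcal S$ with
$$\nu\le M\mu\qquad\text{and}\qquad E_\nu\ell_i(f)\ge\varepsilon.$$

The point is that $M$ depends neither on $\mu$ nor on how many letters $f$ reads.

*Proof.* Let $\mathcal A$ be the set of $y\in\mathbb R^d$ for which some finitary $f'$ satisfies $\overline E\ell_i(f')\le y_i$ for all $i$. This set is upward closed. Using constant functions, it contains $(\ell_i(z))_i$ for every $z\in\Sigma'$. By (1),
$$y^x\in\mathcal A\text{ for all }x\in\Sigma\quad\Longrightarrow\quad\Big(\max_{a\in\Gamma}\sum_xa(x)y^x_i\Big)_i\in\mathcal A.\tag{4}$$
The compact sets $\{b:E_b\ell_i\le3\varepsilon\text{ for all }i\}$ shrink to $\Lambda$ as $\varepsilon\to0$. Since $\Gamma$ does not simulate $\Lambda$, we can fix $\varepsilon\in(0,1)$ with $(3\varepsilon,\dots,3\varepsilon)\notin\mathcal A$. Put $\kappa=2d/(w\varepsilon)$.

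Let $\mu$ be given, and let $f$ depend on the first $n$ letters. For $|\sigma|=n$ set $t_i(\sigma)=\ell_i(f(\sigma))$. For $|\sigma|<n$ define, by backward induction,
$$\Delta_\sigma=\max_i\operatorname{osc}t_i(\sigma\,\cdot),\qquad\theta_\sigma=\min(1,\kappa\Delta_\sigma),$$
$$\Gamma_\sigma=(1-\theta_\sigma)\mu(\cdot\mid\sigma)+\theta_\sigma\Gamma\subseteq\Gamma,\qquad t_i(\sigma)=\max_{a\in\Gamma_\sigma}E_at_i(\sigma\,\cdot).$$
Let $\nu_i$ use a maximiser for $t_i$ at each string of length less than $n$, and follow $\mu$ afterwards. Then $E_{\nu_i}\ell_i(f)=t_i(\varnothing)$.

*Step 1: $t_i(\varnothing)>2\varepsilon$ for some $i$.* Suppose not. Call $\sigma$ *bad* if there is $s\in(0,\infty)^d$ with
$$\sum_i1/s_i\le d/\varepsilon\qquad\text{and}\qquad t(\sigma)+s\notin\mathcal A.$$
The empty string is bad, with $s=(\varepsilon,\dots,\varepsilon)$. No string of length $n$ is bad. We reach a contradiction by showing that every bad $\sigma$ with $|\sigma|<n$ has a bad child.

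If $\theta_\sigma=1$, then (4) gives a bad child with the same $s$.

If $\theta_\sigma<1$, put $e_i(x)=t_i(\sigma x)-t_i(\sigma)$ and $\Delta_i=\operatorname{osc}e_i$. Since $s_i\ge\varepsilon/d$, we have $|e_i|\le\Delta_i<1/\kappa\le s_i/2$. Let $a=(1-\theta_\sigma)\mu(\cdot\mid\sigma)+\theta_\sigma a_*$. By (2),
$$E_ae_i\le-\theta_\sigma w\Delta_i\le-\kappa w\Delta_i^2\le-2\Delta_i^2/s_i.$$
Therefore
$$E_a\frac1{s_i-e_i}=\frac1{s_i}+\frac1{s_i^2}E_a\Big(e_i+\frac{e_i^2}{s_i-e_i}\Big)\le\frac1{s_i}.$$
Summing over $i$, we find a letter $x$ such that the positive vector $s'=s-e(x)$ satisfies $\sum_i1/s'_i\le d/\varepsilon$. Since $t(\sigma x)+s'=t(\sigma)+s$, the child $\sigma x$ is bad.

*Step 2: relative entropy.* Let $\nu=\nu_i$, with $i$ from Step 1. For every $j$, the process $1-t_j$ is a $\nu$-submartingale with values in $[0,2]$. At $\sigma$, the expected increase of its square is at least its conditional variance, which is at least $\frac c2(\operatorname{osc}t_j(\sigma\,\cdot))^2$. Summing over levels and over $j$ gives
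$$E_\nu\sum_{m<n}\Delta_{X\restriction m}^2\le8d/c.$$
For $a\in\Gamma_\sigma$ and $b=\mu(\cdot\mid\sigma)$,
$$\mathrm{KL}(a\|b)\le\sum_x\frac{(a(x)-b(x))^2}{b(x)}\le\frac{2\theta_\sigma^2}c\le\frac{2\kappa^2\Delta_\sigma^2}c.$$
By the chain rule, $\mathrm{KL}(\nu\|\mu)\le L:=16d\kappa^2/c^2$.

*Step 3: truncation.* Choose $M_0>1$ with $(L+1)/\ln M_0\le\varepsilon/2$. Let $G$ be the event that $\nu(\sigma)/\mu(\sigma)>M_0$ for some prefix $\sigma$. Then $\mu(G)\le1/M_0$. The data-processing inequality gives $L\ge\nu(G)\ln M_0-\ln2$, so $\nu(G)\le\varepsilon/2$.

Let $\nu'$ follow $\nu$ until the ratio first exceeds $M_0$, and follow $\mu$ from then on. Then $\nu'\le(M_0/c)\mu$. Since $\nu'$ and $\nu$ agree outside $G$,
$$E_{\nu'}\ell_i(f)\ge2\varepsilon-2\nu(G)\ge\varepsilon.$$
Take $M=M_0/c$. ∎

## 4. Making the bias visible

Given $M\ge1$ and $\mu\in\mathcal S$, define for finitary $f$
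$$V(f,\sigma)=\sup\Big\{\int f(\sigma Z)\,d\nu(Z):\ \nu\in\mathcal S,\ \nu\le M\mu^\sigma\Big\}.$$
A *detector* consists of finitary functions $f_{j,i}:\Sigma^\omega\to[-1,1]$ for $j\in\mathbb N$ and $i\le d$, a constant $M\ge 1$, and a rational $\eta\in(0,1)$. We require that, for every $\mu\in\mathcal S$ and every $\sigma$,
$$\max_iV(f_{j,i},\sigma)\ge4\eta\quad\text{for all sufficiently large }j.$$
A detector is *computable* if the $f_{j,i}$ are uniformly computable rational-valued functions.

**Example A.** Suppose $\Gamma$ does not simulate $\Lambda$, and $\Psi:\Sigma^\omega\to\Sigma'^{\,\omega}$ is continuous. By Lemma 5, $f_{j,i}(X)=\ell_i(\Psi(X)(j))$ is a detector. Its constants do not depend on $\Psi$.

**Example B.** Let $\Gamma=[p,q]$. Let $l\le u$ be functions from strings to $[0,1]$ with $u-l\le q-p-8\eta$. Then
$$f_{j,1}(X)=X(j)-u(X{\restriction}j),\qquad f_{j,2}(X)=l(X{\restriction}j)-X(j)$$
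form a detector with $M=1/c$. Indeed, for $j\ge|\sigma|$, follow $\mu$ except at position $j$. There use $q$ for the first function and $p$ for the second. The two expectations sum to at least $8\eta$.

A *$k$-block* is a finite set $F\subseteq\mathbb N$ with $\min F>k$ and $|F|>k$. Given a detector, define the clopen set
$$A_F=\Big\{X:\ \max_i\frac1{|F|}\sum_{j\in F}f_{j,i}(X)>\eta\Big\}.$$

**Lemma 6.** Fix a detector, $\mu\in\mathcal S$, a nondecreasing unbounded $h$, a number $k$, and $\delta>0$. There are $\nu\in N(\mu,h)$ and a $k$-block $F$ with $\nu(A_F)>1-\delta$. No computability is assumed.

*Proof.* The difficulty is that the useful index $i$ can change with the history. We first stabilise it.

By diagonalisation, choose an infinite set $H$ along which $V(f_{j,i},\sigma)$ converges for all $i$ and $\sigma$. Call the limit $v_i(\sigma)$. Then $\max_iv_i(\sigma)\ge4\eta$. Following $\mu$ for one step shows that
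$$V(f,\sigma)\ge\sum_x\mu(x\mid\sigma)V(f,\sigma x).$$
So each $v_i$ is a bounded $\mu$-supermartingale and converges almost surely.

Fix $r>k$ with $1/(r\eta^2)<\delta/2$. Choose $n_0$ so large that $2^{h(n_0)}\ge M^r$ and the event
$$B=\{X:\ v_i(X{\restriction}n)<v_i(X{\restriction}n_0)-\eta\text{ for some }i\text{ and some }n\ge n_0\}$$
has $\mu(B)<\delta M^{-r}/2$. Choose an index $I=I(X{\restriction}n_0)$ with $v_I(X{\restriction}n_0)\ge4\eta$.

Let $\nu$ follow $\mu$ up to level $n_0$. For $m=0,\dots,r-1$, proceed as follows.

- Choose $j_m\in H$, larger than $k$ and all earlier choices, with $V(f_{j_m,i},\tau)>v_i(\tau)-\eta$ for all $i$ and all $\tau$ of length $n_m$.
- Choose $n_{m+1}>n_m$ so that all $f_{j_m,i}$ depend only on the first $n_{m+1}$ letters.
- From each $\tau$ of length $n_m$ up to level $n_{m+1}$, use a source bounded by $M\mu^\tau$ that gives $f_{j_m,I}$ expectation greater than $v_I(\tau)-\eta$.

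From level $n_r$ on, follow $\mu$. Then $\nu\le M^r\mu$, and $\nu$ agrees with $\mu$ up to level $n_0$. So $\nu\in N(\mu,h)$ and $\nu(B)<\delta/2$.

Outside $B$, every conditional mean $E_\nu(f_{j_m,I}\mid X{\restriction}n_m)$ exceeds $2\eta$. The deviations from these means are martingale differences with second moments at most 1. By Chebyshev's inequality, their average is at most $-\eta$ with probability less than $\delta/2$. Take $F=\{j_0,\dots,j_{r-1}\}$. ∎

## 5. Proof of Theorem 1

Call a closed set $P\subseteq\Sigma^\omega$ *robust* if $\inf_{\nu\in N}\nu(P)>0$ for some ball $N$. Our forcing conditions are the robust $\Pi^0_1$ classes, which we call *conditions*.

Call a family $\mathcal C$ of clopen sets *attainable* if, for every ball $N$ and every $\delta>0$, there are $\nu\in N$ and $C\in\mathcal C$ with $\nu(C)>1-\delta$. We use three ways to obtain attainable families.

- If a closed set is not robust, the clopen sets disjoint from it form an attainable family.
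- For a detector and a fixed $k$, the sets $A_F$ with $F$ a $k$-block form an attainable family, by Lemma 6.
- If $\mathcal C$ and $\mathcal C'$ are attainable, so is $\{C\cap C':C\in\mathcal C,\ C'\in\mathcal C'\}$.

For the last claim, use (B2) to find a rational $\nu\in N(\mu,h/2)$ with $\nu(C)>1-\delta/2$. Let $C$ be determined by level $m$, and apply attainability of $\mathcal C'$ to $N(\nu,(h/2)^{[m]})$.

**Lemma 7 (fusion).** Let $P$ be a condition, and let $\mathcal C_0,\mathcal C_1,\dots$ be uniformly c.e. attainable families. There is a computable sequence $C_k\in\mathcal C_k$ such that $P\cap\bigcap_kC_k$ is a condition.

*Proof.* Suppose $\nu(P)\ge\alpha$ on the ball $N(\nu_0,h)$, with $\alpha>0$ rational. Put $n_0=0$. Given $\nu_k$ and $n_k$, use (B2) to find $C_k\in\mathcal C_k$ and a rational source $\nu_{k+1}$ with
$$\nu_{k+1}\in N\big(\nu_k,(h/2^{k+2})^{[n_k]}\big),\qquad\nu_{k+1}(C_k)>1-\alpha4^{-k-1}.$$
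Compute a level $n_{k+1}>n_k$ that determines $C_k$.

By (B1), the values up to level $n_k$ never change after stage $k$. So the $\nu_k$ converge to a rational source $\mu\in N(\nu_0,h/2)$, and $\mu(C_k)>1-\alpha4^{-k-1}$ for all $k$. Define the order
$$h'(n)=\min\big(\lfloor h(n)/2\rfloor,\ \min\{k:n\le n_{k+1}\}\big).$$
Every $\nu\in N(\mu,h')$ lies in $N(\nu_0,h)$ and satisfies $\nu(C_k^c)\le2^k\alpha4^{-k-1}$. These bounds sum to $\alpha/2$. Hence $\nu(P\cap\bigcap_kC_k)\ge\alpha/2$. ∎

**Lemma 8.** Let $P$ be a condition and $\Phi$ a Turing functional. There is a condition $Q\subseteq P$ on which $\Phi$ either is nowhere total or agrees with a total Turing functional.

*Proof.* If some class $P_j=\{X\in P:\Phi^X(j)\text{ diverges}\}$ is robust, take it as $Q$. Otherwise apply Lemma 7 to the families of clopen sets disjoint from $P_j$, which are uniformly c.e. by compactness. Then $\Phi$ is total on the resulting $Q$. To make it total everywhere, output a default value if the oracle is seen to leave $Q$ before the computation halts. ∎

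**Lemma 9.** Let $P$ be a condition and $\Psi:\Sigma^\omega\to2^\omega$ a total Turing functional. There is a condition $Q\subseteq P$ on which $\Psi$ either has a constant computable value or is injective.

*Proof.* Suppose some fibre $P\cap\Psi^{-1}(Y)$ is robust. Then $Y$ is an atom of the computable measure $\Psi_*\mu$, where $\mu$ is the centre of a witnessing ball. Atoms of computable measures are computable [7], so this fibre is the required condition. From now on, assume that no fibre is robust.

*Claim.* For every finite Borel measure $\rho$ on $2^\omega$ and every $\varepsilon>0$, the clopen sets $C$ with $\rho(\Psi(C\cap P))<\varepsilon$ form an attainable family.

Choose finitely many atoms $Y_1,\dots,Y_s$ of $\rho$ so that the remaining atoms have total mass less than $\varepsilon/2$. The clopen sets missing all the fibres $P\cap\Psi^{-1}(Y_m)$ form an attainable family. This proves the claim if the atomless part $\rho_c$ of $\rho$ is zero.

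Otherwise let $\bar\rho$ be the normalisation of $\rho_c$. Being atomless, it carries independent fair Borel bits $Z'_0,Z'_1,\dots$. Choose finitary bits $Z_j$ with $\bar\rho(Z_j\ne Z'_j)<2^{-j}$. Apply Example A to $\Lambda=\{1/2\}$ and the continuous map $X\mapsto(Z_j(\Psi(X)))_j$. For this detector $A_F=\Psi^{-1}(B_F)$, where
$$B_F=\Big\{Y:\ \Big|\frac1{|F|}\sum_{j\in F}Z_j(Y)-\frac12\Big|>\eta\Big\}.$$
For a $k$-block $F$, Chebyshev's inequality gives $\bar\rho(B_F)\le2^{-k}+1/(4\eta^2k)$. Fix $k$ so large that $\rho_c(B_F)<\varepsilon/2$ for all $k$-blocks.

Intersect the attainable family of these sets $A_F$ with the preceding family. Each resulting $C$ satisfies $\Psi(C\cap P)\subseteq B_F\setminus\{Y_1,\dots,Y_s\}$. This proves the claim.

Now let $\mathcal C_k$ consist of the clopen sets $C$ such that
$$X,X'\in C\cap P\ \text{ and }\ \Psi(X)=\Psi(X')\quad\Longrightarrow\quad X{\restriction}k=X'{\restriction}k.$$
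The violating pairs form a $\Pi^0_1$ class, uniformly in $C$ and $k$. Emptiness of such a class is a c.e. property, so the $\mathcal C_k$ are uniformly c.e.

To see that $\mathcal C_k$ is attainable, fix a ball $N(\mu,h)$ and $\delta>0$. List the strings of length $k$ as $\sigma_1,\dots,\sigma_r$, and put $\varepsilon=\delta/(2r)$. For $i=1,\dots,r$ in turn, apply the claim to $\rho_i=\sum_{j<i}\Psi_*\nu_j$. This gives $\nu_i\in N(\mu,h^{[k]})$ and a clopen set $C_i$ with
$$\nu_i(C_i)>1-\varepsilon,\qquad\rho_i(\Psi(C_i\cap P))<\varepsilon.$$
The set $\Psi(C_i\cap P)$ is compact, so it has a clopen superset $B_i$ with $\rho_i(B_i)<\varepsilon$.

Let $\nu$ agree with $\nu_i$ on each cylinder $[\sigma_i]$. All the $\nu_i$ agree with $\mu$ up to level $k$, so $\nu\in N(\mu,h)$. Put
$$C=\bigcup_i\Big(([\sigma_i]\cap C_i)\setminus\bigcup_{j>i}\Psi^{-1}(B_j)\Big).$$
For $i<j$, the map $\Psi$ sends $C\cap P\cap[\sigma_j]$ into $B_j$ and sends $C\cap P\cap[\sigma_i]$ outside $B_j$. Thus $C\in\mathcal C_k$. Moreover,
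$$\nu(C^c)\le\sum_i\nu_i(C_i^c)+\sum_j\rho_j(B_j)<\delta.$$

Lemma 7, applied to the families $\mathcal C_k$, gives a condition on which $\Psi$ is injective. ∎

**Lemma 10.** Given a condition $P$ and a computable detector, there are a condition $Q\subseteq P$ and an infinite computable set $S$ such that every $X\in Q$ satisfies, for some $i$,
$$\limsup_n\frac{\sum_{j\in S,\,j<n}f_{j,i}(X)}{|S\cap[0,n)|}\ge\eta.$$

*Proof.* Lemma 7 gives a condition $Q\subseteq P$ and a computable sequence of $k$-blocks $F_k$ with $Q\subseteq A_{F_k}$. Pass to a computable subsequence in which the $m$th block lies above its predecessors and is at least $m$ times as large as their union. Let $S$ be the union of this subsequence.

For $X\in Q$, at the end of the $m$th block the average for some $i$ is at least $\eta-O(1/m)$. One index $i$ occurs infinitely often. ∎

**The initial condition.** Enumerate the lower semicomputable functions $T_e:\Sigma^*\to[0,\infty]$. Let $U_e$ be obtained by enumerating the open set
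$$\{X:\exists n\ T_e(X{\restriction}n)>2^{e+3}\},$$
stopping before the upper probability of the enumerated part would exceed $2^{-e-3}$. This is effective, since (1) computes the upper probability of a clopen set as a rational number.

If $T_e$ is a $\Gamma$-supermartingale with $T_e(\varnothing)\le1$, Ville's maximal inequality shows that the enumeration is never stopped. So every sequence outside $U=\bigcup_eU_e$ is $\Gamma$-random. Also $\nu(U)\le1/4$ for all $\nu\in\mathcal S$.

Let $W$ be the c.e. open set generated by the strings $\sigma$ with $K(\sigma)<-\log_2\mu_0(\sigma)-g(|\sigma|)-2$. For $\nu\in N(\mu_0,g)$, each such string has $\nu(\sigma)<2^{-K(\sigma)-2}$. By Kraft's inequality, $\nu(W)\le1/4$. Hence the complement of $U\cup W$ is a condition.

**The construction.** Starting from this condition, build a decreasing sequence of conditions. Apply Lemma 8 to every functional, Lemma 9 to every total binary functional, and Lemma 10 to every computable detector. There are countably many requirements. By compactness, some $X$ lies in all the conditions. It is $\Gamma$-random and satisfies (d).

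By Lemma 8, every function computed by $X$ is $\Psi(X)$ for a total functional $\Psi$. By compactness it is then computably bounded, so $X$ has hyperimmune-free degree.

The sequence $X$ is not computable. Otherwise the function equal to $(1-c)^{-n}$ at $X{\restriction}n$ and to 0 off $X$ would be a computable $\Gamma$-supermartingale unbounded along $X$.

Let $Y=\Psi(X)$ be a noncomputable binary sequence, with $\Psi$ total and binary-valued. By Lemma 9, $\Psi$ is injective on a condition $Q$ containing $X$. Then $Q\cap\Psi^{-1}(Y)=\{X\}$ is a $\Pi^0_1(Y)$ singleton, so $X\le_TY$. This proves (a).

Part (b) follows from Lemma 10 and Example A.

For (c), enclose $\varphi(\sigma)$ in computable rational intervals $[l(\sigma),u(\sigma)]\subseteq[0,1]$ of width at most $q-p-8\eta$, for some rational $\eta>0$. Lemma 10 and Example B show that $X$ is not weakly Church random for this larger system, and hence not for $\varphi$. ∎

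## 6. Proof of Theorem 2

Fix a credal set $\Lambda$ that $\Gamma$ does not simulate, and let $\eta$ be its constant from Example A. Define
$$T(\tau)=\sum_F\sum_{i\le d}2^{-K(F)}\prod_{j\in F,\ j<|\tau|}\big(1+\eta\ell_i(\tau(j))/2\big),$$
where $F$ ranges over the finite subsets of $\mathbb N$. This is a lower semicomputable $\Lambda$-supermartingale. For a $\Sigma'$-valued Turing functional $\Phi$ and $b\in\mathbb N$, let
$$Z=\{X:\ \Phi^X\text{ is total and }\sup_nT(\Phi^X{\restriction}n)\le b\}.$$

*Claim.* For every $\delta>0$, every ball $N$ contains a ball all of whose members satisfy $\nu(Z)\le5\delta$.

The theorem follows from the claim. Choose nested balls handling all $\Lambda$, $\Phi$, $b$ and rational $\delta$. By compactness they have a common member, and it gives every such $Z$ measure zero.

To prove the claim, let $U_n=\{X:\Phi^X(j)\text{ converges for all }j<n\}$. Put
$$t=\inf\Big\{\sup_{\nu\in N'}\nu(U_n):\ N'\subseteq N\text{ a ball},\ n\in\mathbb N\Big\}.$$
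Choose a ball $N(\mu,h)\subseteq N$ and a number $n^*$ such that $\nu(U_{n^*})<t+\delta$ throughout that ball. Since $Z\subseteq U_{n^*}$, we are done if $t\le4\delta$. Assume $t>4\delta$.

*Step 1: a source under which $\Phi$ is total with probability at least $t$.* Start from $\nu_0=\mu$ and $n_0=0$. Given $\nu_k$ and $n_k$, the ball $N(\nu_k,(h/2^{k+3})^{[n_k]})$ lies in $N$, by (B1) and induction. By the definition of $t$ and (B2), it contains a rational $\nu_{k+1}$ that gives some clopen subset of $U_k$ measure greater than $t-2^{-k}$. Let $n_{k+1}>n_k$ be a level that determines this subset.

The limit $\mu^*$ lies in $N(\mu,h/4)$ and satisfies $\mu^*(U_k)>t-2^{-k}$ for all $k$. The sets $U_k$ decrease, so $\mu^*(\bigcap_kU_k)\ge t$. The source $\mu^*$ need not be computable.

*Step 2: biasing the output while preserving convergence.* Choose a closed set $D\subseteq\bigcap_kU_k$ with $\mu^*(D)>t-\delta$. Let $D_m$ be the union of the length-$m$ cylinders that meet $D$. Choose $m_0<m_1<\cdots$ with $\mu^*(D_{m_i}\setminus D)<\delta4^{-i-1}$, and put
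$$h^*(n)=\min\big(\lfloor h(n)/4\rfloor,\ \min\{i:n\le m_i\}\big).$$
Every $\nu\in N(\mu^*,h^*)$ lies in $N(\mu,h/2)$ and satisfies
$$\nu(D)=\nu(D_{m_0})-\sum_i\nu(D_{m_i}\setminus D_{m_{i+1}})\ge\mu^*(D)-\sum_i2^{i+1}\delta4^{-i-1}>t-2\delta.$$

Extend $\Phi|_D$ to a continuous map on $\Sigma^\omega$, by composing it with a retraction onto $D$. Apply Lemma 6 in $N(\mu^*,h^*)$ to the detector that Example A gives for this extension. For every $k$ we obtain a $k$-block $F$ and a source $\nu\in N(\mu,h/2)$ with $\nu(D\cap A_F)>t-3\delta$.

The set $D\cap A_F$ is contained in
$$W_F=\Big\{X\in U_{\max F+1}:\ \max_i\frac1{|F|}\sum_{j\in F}\ell_i(\Phi^X(j))>\eta\Big\},$$
which is c.e. open, uniformly in $F$.

*Step 3: an effective choice.* Fix a rational $t'\in(t-4\delta,t-3\delta)$. By Step 2 and (B2), we can compute from $k$ a $k$-block $F_k$, a clopen set $C_k\subseteq W_{F_k}$, and a rational source $\pi_k\in N(\mu,h/2)$ with $\pi_k(C_k)>t'$. In particular, $K(F_k)=O(\log k)$.

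If $X\in C_k$ and $\Phi^X$ is total, then (3) gives
$$\sup_nT(\Phi^X{\restriction}n)\ge2^{-K(F_k)}e^{\eta^2k/4}.$$
This tends to infinity with $k$. So we can fix $k$ with $C_k\subseteq U_{n^*}\setminus Z$. Let $m$ be a level that determines $C_k$. The ball $N(\pi_k,(h/2)^{[m]})$ lies in $N(\mu,h)$, and each of its members satisfies
$$\nu(Z)\le\nu(U_{n^*})-\nu(C_k)<(t+\delta)-(t-4\delta)=5\delta.\qquad∎$$

## 7. The classification

**Proof of Theorem 3.** We first show that a positive $\Gamma$ that is not solid simulates every $\Lambda$.

There is a nonconstant $\psi:\Sigma\to[-1,1]$ with mean zero under every member of $\Gamma$. By positivity, its variance is always positive. Beigi, Etesami and Gohari [1] proved that such a $\psi$ yields, for each $\varepsilon>0$, a Boolean function of finitely many letters whose bias is at most $\varepsilon$ under every source that chooses among the vertices of $\Gamma$; see also [2, Theorem 2]. By backward induction, the same bound holds for all $\Gamma$-sources. Applying this function to consecutive blocks gives any fixed number of bits whose joint law is as close to uniform as we wish. A function of these bits approximates a chosen point of $\Lambda$.

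Together with Section 2, this proves the last sentence of the theorem.

*1 implies 2.* Since $\Lambda$ is positive, for each $j$ there is a function $f_j$ on blocks of some positive length with the following property. Every law $b$ of $f_j$ under a $\Gamma$-source satisfies $b\le(1+2^{-j})b'$ coordinatewise for some $b'\in\Lambda$. The possible laws form a rational polytope that can be computed from $f_j$. So the property is decidable, and $f_j$ can be found effectively. Let $\Psi$ apply $f_0,f_1,\dots$ to consecutive blocks.

Let $T$ be a lower semicomputable $\Lambda$-supermartingale. If $\sigma$ consists of $j$ complete blocks, put
$$T'(\sigma)=T(\Psi(\sigma))\Big/\prod_{i<j}(1+2^{-i}).$$
Strictly inside a block, define $T'(\sigma)=\max_{a\in\Gamma}E_aT'(\sigma\,\cdot)$ by backward induction. The choice of $f_j$ gives the supermartingale inequality at the start of each block. So $T'$ is a lower semicomputable $\Gamma$-supermartingale. The products are bounded, so if $T$ is unbounded along $\Psi(X)$, then $T'$ is unbounded along $X$.

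*2 implies 3 and 4.* Every $\Lambda$-random sequence is weakly Church random for $\Lambda$. By Ville's inequality, every $\Gamma$-source almost surely produces a $\Gamma$-random sequence.

*Each of 3 and 4 implies 1.* If 1 fails, then $\Gamma$ is solid. Theorem 1(b) then refutes 3, and Theorem 2 refutes 4. ∎

**Proof of Corollary 4.** Put $R=R([p,q])$, and suppose that $\sup_\tau R(\varphi(\tau))<R$. By compactness there are rational intervals $J_1,\dots,J_m\subset(0,1)$, each with $R(J_i)<R$, such that every $\varphi(\tau)$ lies in the interior of one of them. So we can compute an index $i(\tau)$ with $\varphi(\tau)\subseteq J_{i(\tau)}$.

Let $\Lambda$ be the credal set of distributions $b$ on $\{1,\dots,m\}\times\{0,1\}$ with $b(1\mid i)\in J_i$ whenever $i$ has positive mass. For an infinite computable set $S$, apply the Church randomness of $Y$ to the rules "$j\in S$ and $i(Y{\restriction}j)=i$". This shows that the sequence $(i(Y{\restriction}j),Y(j))_j$ is weakly Church random for $\Lambda$. By Theorem 1(b), $[p,q]$ simulates $\Lambda$.

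Let $\pi$ be the i.i.d. source whose odds are the geometric mean of the odds of $p$ and $q$. Given a simulating function $f$, reweight $\pi$ by $R^{1/2}$, or by $R^{-1/2}$, on the event that the second coordinate of $f$ is 1. All conditional odds change by a factor in $[R^{-1/2},R^{1/2}]$, so both normalised measures are $[p,q]$-sources. The two laws of $f$ satisfy $b^+(i,y)\propto R^y\,b^-(i,y)$.

Letting the simulation error tend to zero along a subsequence, we obtain $b^+,b^-\in\Lambda$ in the same relation. For an index $i$ of positive mass, $J_i$ then contains two probabilities whose odds differ by the factor $R$. This contradicts $R(J_i)<R$.

The case $m=1$ shows that $[p,q]$ simulates no rational interval $J\subset(0,1)$ with $R(J)<R$. The statement about symmetric intervals now follows from Theorem 3, since their odds ratio increases strictly with $\delta$ and randomness persists under enlarging the interval. ∎

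## 8. Minimality cannot hold almost surely

Theorems 1 and 2 cannot be merged into an almost-sure statement about minimal degrees. The following proof is an online form of the "fireworks" argument, which goes back to Kurtz and Kautz; see [13].

**Proposition 11.** Let $\Gamma$ be positive. Under every $\Gamma$-source, almost every sequence computes a 1-generic sequence, and therefore does not have minimal degree.

*Proof.* Let $c$ be the least entry of a member of $\Gamma$. Fix a letter $x_0$, a number $\delta>0$, and a computable sequence $m_e$ with $\sum_e(1-c)^{m_e}<\delta$.

We build a growing binary string $\tau$. We visit each c.e. set of strings $W_e$ infinitely often, and append 0 to $\tau$ after each visit. A *trial* for $e$ records the current $\tau$ and reads $m_e$ fresh letters of $X$. If they all equal $x_0$, we wait for an extension of $\tau$ to enter $W_e$, adopt that extension, and retire $e$. Otherwise we move on. A trial is made at the first visit to $e$. At later visits, a trial is made exactly when $e$ is not retired and an extension of its last recorded string has appeared in $W_e$.

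For each $e$, at most one trial starts from a string that has no extension in $W_e$. So we wait forever with probability at most $\sum_e(1-c)^{m_e}<\delta$. Each trial reads only $x_0$'s with conditional probability at least $c^{m_e}$, so almost surely each $e$ has finitely many trials.

Hence, with probability at least $1-\delta$, the construction produces a sequence that, for each $e$, either meets $W_e$ or has a prefix with no extension in $W_e$. That sequence is 1-generic. Let $\delta\to0$. The even and odd halves of a 1-generic sequence are Turing incomparable [7], so no minimal degree computes one. ∎
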